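\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{The descendant sets of infinite primitive directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for a digraph to be the descendant set in a primitive, distance transitive digraph of finite out-valency and infinite in-valency, and do the same for highly arc transitive digraphs. This solves a problem of Amato and Evans, whose sufficient condition turns out not to be necessary. We also take up their question about what happens without distance transitivity. We characterize, by a monoid of embeddings, the digraphs of finite out-valency which are descendant sets in primitive digraphs of every infinite in-valency. In out-valency $2$ only the binary tree occurs. In each larger out-valency there are continuum many possibilities, even under $s$-arc transitivity for any fixed $s$.
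\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and main results}
This subsection explains the problems and states our results. Notation is collected in Section \ref{notation}.

Our subject is the class of digraphs with finite out-valency, infinite in-valency and a vertex-primitive automorphism group. Evans \cite{Evans} constructed such digraphs for every infinite in-valency, and so answered Peter M. Neumann's question whether a finite suborbit of a primitive group can be paired with an infinite one. Emms and Evans \cite{EE} then found continuum many which are countable and highly arc transitive in the sense of \cite{CPW}. Neumann proposed (see \cite[Section 1.1]{AE}) that one should try to classify not the digraphs themselves, but their \emph{descendant sets}: the subdigraphs formed by the vertices which can be reached from a given vertex along directed paths.

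This programme was begun by Amato \cite{Amato}, following work of M\"oller \cite{Moller} in the locally finite case, and was continued in \cite{AET,AE}. The strongest results known to us are those of Amato and Evans \cite{AE}. They involve the following properties of a digraph $\Gamma$ of finite out-valency with root $\gamma$ and layers $\Gamma^n$.
\begin{enumerate}
\item[\textbf{P0}] The layers are pairwise disjoint.
\item[\textbf{P1}] $\Gamma(x)\cong\Gamma$ for every $x\in\Gamma$.
\item[\textbf{P2}] Each $\Gamma(x)\cap\Gamma(y)$ is finitely generated, and $\Gamma(x)\setminus\Gamma(y)$ is finite only if $x\in\Gamma(y)$.
\item[\textbf{P2$'$}] If $x\neq y$, then $\Gamma(x)$ and $\Gamma(y)$ have infinite symmetric difference.
\item[\textbf{P3}] $\Aut(\Gamma)$ is transitive on every layer.
\end{enumerate}
Amato and Evans proved that only countably many digraphs satisfy P0, P1, P3. They showed that for $\Gamma$ to be the descendant set of a primitive, distance transitive digraph of infinite in-valency, P0, P1, P2$'$, P3 are necessary and P0, P1, P2, P3 are sufficient. They left two problems. The first is to find a necessary and sufficient condition, and in particular to decide whether P2 is necessary. The second, which they considered the more interesting, is to find out what can be said when distance transitivity is dropped.

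Our solution of the first problem uses one more property. Here partial maps are composed on the largest possible domain.
\begin{enumerate}
\item[\textbf{P4}] There are a group $K\leq\Aut(\Gamma)$, transitive on every layer, and an isomorphism $t:\Gamma\to\Gamma(\beta)$ with $\beta\in\Gamma^1$, such that the following holds. If a composite of $t$, $t^{-1}$ and elements of $K$ has cofinite domain and cofinite range, then it agrees outside a finite set with an automorphism of $\Gamma$.
\end{enumerate}

\begin{theorem}\label{thmDT}
For a rooted digraph $\Gamma$ of finite out-valency, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is the descendant set of a primitive, distance transitive digraph of infinite in-valency.
\item $\Gamma$ is the descendant set of a distance transitive digraph without directed cycles in which the descendant sets of distinct vertices have infinite symmetric difference.
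\item $\Gamma$ satisfies P0, P1, P2$\,'$, P3 and P4.
\end{enumerate}
\end{theorem}

In the highly arc transitive case, which was the setting of \cite{Amato}, the new property is automatic.

\begin{theorem}\label{thmHAT}
A rooted digraph $\Gamma$ of finite out-valency is the descendant set of a primitive, highly arc transitive digraph of infinite in-valency if and only if it satisfies P0, P1, P2$\,'$ and, for every $s$, the group $\Aut(\Gamma)$ is transitive on the $s$-arcs starting at the root.
\end{theorem}

In both theorems the in-valency can be any prescribed infinite cardinal. Propositions \ref{exA} and \ref{exB} show that P2 is not necessary, even under high arc transitivity, and that P4 cannot be omitted from Theorem \ref{thmDT}. So the answer lies strictly between the two conditions of \cite{AE}.

These theorems come from a construction which makes no assumption on the layers, and which we use to address the second problem. The idea is that a vertex of a primitive digraph can determine more than its descendants, so $\Gamma$ may have to be enlarged before copies of it can be glued together.

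\begin{definition}\label{hull}
Let $\Lambda$ be a digraph in which $\Gamma$ is the descendant set of $\gamma$. Let $M$ be a monoid of embeddings $\Lambda\to\Lambda$ with descendant-closed images, and $H$ its group of units. Call $Y\subseteq\Lambda$ \emph{small} if $h_1Y\cap\dots\cap h_rY=\emptyset$ for some $h_1,\dots,h_r\in H$. We say that $(\Lambda,M)$ is a \emph{hull} of $\Gamma$ if:
\begin{enumerate}
\item[\textbf{H1}] $M\gamma=\Lambda$ and $H$ fixes $\gamma$;
\item[\textbf{H2}] for all $f,g\in M$, either $f\in gM$ or $f^{-1}(g\Lambda)$ is small.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thmGen}
For a rooted digraph $\Gamma$ of finite out-valency, the following are equivalent.
\begin{enumerate}
\item For every infinite cardinal $\kappa$, there is a primitive digraph with $\kappa$ vertices, in-valency $\kappa$ and descendant set $\Gamma$.
\item There is a primitive digraph of in-valency at least $\beth_{\omega_1}$ with descendant set $\Gamma$.
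\item $\Gamma$ has a hull.
\end{enumerate}
\end{theorem}

The last theorem shows how much of the structure theory of \cite{AE} survives. Growth is still exponential, but the countability theorem fails from out-valency $3$ onwards, and no finite degree of arc transitivity restores it.

\begin{theorem}\label{thmCount}
\begin{enumerate}
\item If $\Gamma$ is the descendant set of a primitive digraph of finite out-valency $m$ and infinite in-valency, then $m\geq2$ and $|\Gamma^n|\geq(m/(m-1))^n$ for all $n$. If $m=2$, then $\Gamma$ is the binary tree.
\item For all $m\geq3$ and $s\geq1$, there are $2^{\aleph_0}$ isomorphism types of descendant sets of countable, primitive, $s$-arc transitive digraphs of out-valency $m$ and infinite in-valency.
\item Every rooted digraph of finite out-valency $m$ which satisfies P1 and has no directed cycles is a subdigraph of the descendant set of a countable primitive digraph of out-valency $2m$ and infinite in-valency.
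\end{enumerate}
\end{theorem}

Section \ref{structure} derives consequences of primitivity and produces hulls. Section \ref{constructions} builds a primitive digraph from a hull, and ends with the proofs of Theorems \ref{thmDT}, \ref{thmHAT} and \ref{thmGen}. The examples and the proof of Theorem \ref{thmCount} are in Section \ref{examples}.

One point remains open: we do not know whether $\beth_{\omega_1}$ can be replaced by $\aleph_0$ in Theorem \ref{thmGen}. It can for distance transitive digraphs, and also under the topological hypothesis of Proposition \ref{compact}.

\subsection{Notation and terminology}\label{notation}
Digraphs have no loops or multiple edges. Subdigraphs are induced, and are identified with their vertex sets. Maps act on the left, and $G_x$ is the stabilizer of $x$ in $G$. We write $Y=^*Z$ if the sets $Y,Z$ have finite symmetric difference.

An \emph{$s$-arc} is a sequence $x_0,\dots,x_s$ in which each $(x_i,x_{i+1})$ is an edge and $x_{i-1}\neq x_{i+1}$. We write $\Gamma^s(x)$ for the set of ends of $s$-arcs starting at $x$, and $\Gamma(x)=\bigcup_{s\geq 0}\Gamma^s(x)$ for the \emph{descendant set} of $x$. Throughout, $\Gamma=\Gamma(\gamma)$ is a rooted digraph in which every vertex has the same finite out-valency $m>0$, and its \emph{layers} are the sets $\Gamma^s=\Gamma^s(\gamma)$. In a vertex transitive digraph all descendant sets are isomorphic, so we may speak of \emph{the} descendant set.

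A digraph $D$ is \emph{primitive} if $\Aut(D)$ is primitive on vertices, and \emph{$s$-arc transitive} if $\Aut(D)$ is transitive on $s$-arcs. It is \emph{highly arc transitive} if it is $s$-arc transitive for all $s$. It is \emph{distance transitive} if, for each $s\geq0$, $\Aut(D)$ is transitive on the pairs $(x,y)$ for which a shortest directed path from $x$ to $y$ has length $s$.

We write $A\leq D$ if $A$ is \emph{descendant-closed}, that is, a union of descendant sets. If a finite union suffices, $A$ is \emph{finitely generated}. A \emph{$\leq$-embedding} is an isomorphism onto a descendant-closed subdigraph. Equivalently, it is an injection which maps the out-vertices of each vertex onto the out-vertices of its image.

\section{The structure of descendant sets}\label{structure}

\subsection{Preliminaries}
In this subsection and the next, $G$ is a group acting primitively, by automorphisms, on a digraph $D$ in which $\Gamma$ is the descendant set of $\gamma$. Since $G_\gamma$ is a maximal subgroup, it is the setwise stabilizer of every non-empty, proper, $G_\gamma$-invariant subset of $D$.

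If $A\subseteq D$ is $G_\gamma$-invariant and $x=g\gamma$, put $A(x)=gA$. Let $\acl(x)$ be the union of the finite $G_x$-orbits. Then $\Gamma(x)\subseteq\acl(x)$, and $y\in\acl(x)$ implies $\acl(y)\subseteq\acl(x)$. Call $Y\subseteq D$ \emph{large} if any finitely many of its $G_\gamma$-translates have a common point.

\begin{lemma}\label{basic}
Suppose $D$ has infinite in-valency $\kappa$ and $A\subseteq D$ is $G_\gamma$-invariant. Assume that either $A\subseteq\acl(\gamma)$ or $2^{|A|}<\kappa$. Then:
\begin{enumerate}
\item $\bigcap_{\beta\in\Gamma^1}A(\beta)=\emptyset$;
\item if $g\in G$ fixes a large subset of $A$ pointwise, then $g\gamma=\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The intersection is $G_\gamma$-invariant. Suppose it contains a $G_\gamma$-orbit $O$. The setwise stabilizer of $O$ is $G_\gamma$, so for $\beta\in\Gamma^1$ the index $|G_\beta:G_\beta\cap G_\gamma|$ is the number of $G_\beta$-translates of $O$. These are subsets of $A(\beta)$, so there are at most $2^{|A|}$ of them. If $A\subseteq\acl(\gamma)$, then $O\subseteq\acl(\beta)\subseteq\acl(\gamma)$, so $O$ is finite and has finitely many $G_\beta$-translates. In both cases the index is less than $\kappa$. But every edge is in the orbit of some $(\gamma,\beta)$, so $\kappa$ is at most the sum of these $m$ indices, a contradiction.

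(2) Let $Y$ be the large set, and let $\F$ be the filter on $D$ generated by its $G_\gamma$-translates. This filter is proper and $G_\gamma$-invariant. It is also $g$-invariant, because $g^{\pm1}Z\supseteq Z\cap Y$ for $Z\in\F$. If $g\notin G_\gamma$, then $\F$ is $G$-invariant by maximality of $G_\gamma$. It then contains every $A(\beta)$, contrary to (1).
\end{proof}

\begin{corollary}\label{growth}
If $D$ has infinite in-valency, then the out-vertices of a vertex have no common descendant, and the conclusions of Theorem \ref{thmCount}(1) hold.
\end{corollary}

\begin{proof}
The first statement is Lemma \ref{basic}(1) with $A=\Gamma$, and it gives $m\geq2$. Each vertex of $\Gamma^{n+1}$ lies in at most $m-1$ of the $m$ sets $\Gamma^n(\beta)$ with $\beta\in\Gamma^1$. These sets are contained in $\Gamma^{n+1}$, as $D$ has no directed cycles \cite[Lemma 2.2]{AE}. Hence $(m-1)|\Gamma^{n+1}|\geq m|\Gamma^n|$. If $m=2$, directed paths which diverge never meet again, so $\Gamma$ is a tree.
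\end{proof}

\subsection{Hulls from primitive digraphs}
For a $G_\gamma$-invariant set $A$ with $\gamma\in A\leq D$, define
\[
A^+=\bigcup\{gA: g\in G\text{ and }A\cap g^{-1}A\text{ is large}\}.
\]
Every set containing $\gamma$ is large, so $A\subseteq A^+$. Moreover $A^+$ is $G_\gamma$-invariant and descendant-closed, and $A\subseteq B$ implies $A^+\subseteq B^+$.

\begin{lemma}\label{fixed}
If $A^+=A\neq D$, then $\Gamma$ has a hull.
\end{lemma}

\begin{proof}
Let $\Lambda=A$, and let $M$ consist of the restrictions to $A$ of those $g\in G$ with $gA\subseteq A$. The setwise stabilizer of $A$ is $G_\gamma$, so $H$ is the group induced by $G_\gamma$. Thus $H$ fixes $\gamma$, and a subset of $A$ is small precisely when it is not large. If $g\gamma\in A$, then $A\cap g^{-1}A$ contains $\gamma$, so $gA\subseteq A$. This proves H1. Now suppose $fA,gA\subseteq A$ and put $u=g^{-1}f$. Then $\{a\in A:fa\in gA\}=A\cap u^{-1}A$. If this set is large, then $uA\subseteq A$, and $f=gu$ gives H2.
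\end{proof}

Iterating $A\mapsto A^+$ always leads to a fixed point, but this might be $D$. To avoid that we change the digraph, using the theorem of Lopez-Escobar and Morley \cite[Theorem 12]{Keisler}: \emph{if a sentence of $L_{\omega_1\omega}$ has models in which a distinguished linear order $(U,<)$ embeds arbitrarily large countable ordinals, then it has a model in which $(U,<)$ embeds the rationals.}

\begin{proposition}\label{hanf}
If $D$ has in-valency at least $\beth_{\omega_1}$, then $\Gamma$ has a hull.
\end{proposition}

\begin{proof}
Put $A_0=\Gamma$ and $A_{\xi+1}=A_\xi^+$, and take unions at limit ordinals. We show that $|A_\xi|\leq\beth_\xi$ for $\xi<\omega_1$. Only the successor step needs proof, so suppose $A=A_\xi$ satisfies the bound. Each $g\in G$ induces a partial map $A\to A$ with domain $A\cap g^{-1}A$. If $g,g'$ induce the same partial map and its domain is large, then $g^{-1}g'\in G_\gamma$ by Lemma \ref{basic}(2), so $gA=g'A$. Hence $A^+$ is a union of at most $2^{|A|}$ translates of $A$, as required. In particular $A_\xi\neq D$ for all $\xi<\omega_1$.

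Consider the following statements about a structure with sorts $D,G,U$ and a binary relation coding a family $(A_\xi)_{\xi\in U}$ of subsets of $D$:
\begin{itemize}
\item $D$ is a digraph in which the descendant set of $\gamma$ is $\Gamma$;
\item $G$ is a group acting transitively on $D$ by automorphisms, and $G_\gamma$ is a maximal subgroup;
\item each $A_\xi$ is a proper, descendant-closed, $G_\gamma$-invariant subset containing $\gamma$;
\item $(U,<)$ is a linear order, and $A_\xi^+\subseteq A_\eta$ whenever $\xi<\eta$.
\end{itemize}
With constants for the vertices of $\Gamma$, they form a sentence of $L_{\omega_1\omega}$: membership of $\gen{G_\gamma,g}$ is a countable disjunction, and largeness is a countable conjunction. We have found a model with $U=\omega_1$. So there is a model containing a sequence $\xi_0>\xi_1>\cdots$. In that model let $A=\bigcap_nA_{\xi_n}$. Then $A^+\subseteq A_{\xi_{n+1}}^+\subseteq A_{\xi_n}$ for all $n$. Hence $A^+=A$, and Lemma \ref{fixed} applies.
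\end{proof}

The next result is not needed later, but it identifies a hull in a natural countable situation.

\begin{proposition}\label{compact}
Suppose $D$ is countable, of infinite in-valency, and $G=\Aut(D)$. If $G_\gamma$ induces a closed permutation group on $\acl(\gamma)$, then $\Gamma$ has a hull with $\Lambda=\acl(\gamma)$.
\end{proposition}

\begin{proof}
Let $A=\acl(\gamma)$. By Lemma \ref{basic}(1), $A\neq D$. Suppose $A\cap g^{-1}A$ is large and let $x=g\gamma$. By Lemma \ref{basic}(2), conjugated by $g$, the pointwise stabilizer of $A$ fixes $x$. Restriction to $A$ is a continuous homomorphism from the Polish group $G_\gamma$ onto a compact Polish group, so it is open. The image of $G_\gamma\cap G_x$ therefore has finite index. As $G_\gamma\cap G_x$ contains the kernel, $x\in A$. So $gA=\acl(x)\subseteq A$, and Lemma \ref{fixed} applies.
\end{proof}

\subsection{The distance transitive case}
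We use two results of Amato and Evans.
\begin{enumerate}
\item[(a)] A distance transitive digraph of finite out-valency and infinite in-valency has no directed cycles. In any distance transitive digraph of finite out-valency without directed cycles, the descendant set satisfies P0, P1, P3. See \cite[Lemmas 2.1, 2.2 and Corollary 2.5]{AE}.
\item[(b)] If $\Gamma$ satisfies P0, P1, P3, then there is $k$ such that $x\in\Gamma(y)$ whenever $y\in\Gamma^n$, $x\in\Gamma^\ell$, $\ell\geq n+k$ and $\Gamma(x)\cap\Gamma(y)\neq\emptyset$. See \cite[Lemmas 2.3 and 2.6]{AE}.
\end{enumerate}

\begin{lemma}\label{fg}
Suppose $\Gamma$ satisfies P0, P1 and $K\leq\Aut(\Gamma)$ is transitive on every layer. Let $Y,Z\leq\Gamma$ be finitely generated. Then $Y\cap Z$ is finitely generated. If $Y$ is not cofinite, then finitely many $K$-translates of $Y$ have empty intersection.
\end{lemma}

\begin{proof}
By (b) there is $n$ such that, for each $x\in\Gamma^n$, the set $\Gamma(x)$ is contained in or disjoint from $Y$, and likewise for $Z$. So $Y\cap Z$ is generated by its vertices in $\Gamma^0\cup\dots\cup\Gamma^n$. If $Y$ is not cofinite, then $\Gamma(x)\cap Y=\emptyset$ for some $x\in\Gamma^n$. Moving $x$ to each vertex of $\Gamma^n$ in turn, we obtain finitely many translates of $Y$ whose intersection avoids $\Gamma^\ell$ for all $\ell\geq n$. This intersection is descendant-closed, so it is empty.
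\end{proof}

\begin{proposition}\label{DThull}
Suppose $\Gamma$ satisfies P0, P1, P2$\,'$, and $K,t$ are as in P4. Then $\Gamma$ has a hull whose group of units induces on $\Gamma$ a group containing $K$.
\end{proposition}

\begin{proof}
Let $I$ be the set of composites of $t$, $t^{-1}$ and elements of $K$. It is closed under inverses. By Lemma \ref{fg}, each of its members is an isomorphism between finitely generated descendant-closed subsets of $\Gamma$. Let $I_0$ be the submonoid of those with cofinite domain.

Write $[Y]$ for the $=^*$-class of $Y\subseteq\Gamma$. Each $f\in I_0$ induces an injection $\bar f:[Y]\mapsto[fY]$ on these classes, and $\overline{fg}=\bar f\bar g$. Put
\[
\Lambda=\{\bar f[\Gamma]:f\in I_0\},
\]
and let $M$ be the monoid of the maps $\bar f$, restricted to $\Lambda$. For every $x\in\Gamma$ there is an isomorphism $f_x:\Gamma\to\Gamma(x)$ in $I_0$. Indeed, if $y$ is an out-vertex of $x$, we can take $f_y=f_xkt$, where $k\in K$ sends $t\gamma$ to $f_x^{-1}y$. So $[\Gamma(x)]\in\Lambda$.

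Declare the out-vertices of $\bar f[\Gamma]$ to be the classes $\bar f[\Gamma(x)]$ with $x\in\Gamma^1$. This does not depend on the choice of $f$. For if $\bar f[\Gamma]=\bar g[\Gamma]$, then $g^{-1}f$ has cofinite domain and range. By P4 there is $h\in\Aut(\Gamma)$ such that $f$ and $gh$ agree outside a finite set. Then $\bar f[\Gamma(x)]=\bar g[\Gamma(hx)]$, and $h$ permutes $\Gamma^1$.

It follows that the members of $M$ are $\leq$-embeddings. By P2$'$ there are no loops and $x\mapsto[\Gamma(x)]$ is injective. Using the maps $f_x$ we see that it is a $\leq$-embedding, and we identify $\Gamma$ with its image. For $k\in K$, the map $\bar k$ is a unit inducing $k$ on $\Gamma$.

If $\bar f$ is a unit, then $f$ has cofinite range, so $\bar f$ fixes $[\Gamma]$. This gives H1. For H2, let $f,g\in I_0$ and let $Y$ be the domain of $u=g^{-1}f$. If $Y$ is cofinite, then $u\in I_0$ and $\bar f=\bar g\bar u$. Otherwise Lemma \ref{fg} gives $k_1,\dots,k_r\in K$ with $\bigcap_ik_iY=\emptyset$. If $[Z]\in\Lambda$ and $\bar f[Z]\in\bar g\Lambda$, then $Z\setminus Y$ is finite. Since every class in $\Lambda$ consists of infinite sets, $\bigcap_i\bar k_i\bar f^{-1}(\bar g\Lambda)=\emptyset$.
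\end{proof}

\section{Constructions}\label{constructions}

The main work of this section is the following.

\begin{theorem}\label{build}
Let $(\Lambda,M)$ be a hull of $\Gamma$, let $H_0$ be a countable set of units, and let $\kappa$ be an infinite cardinal. Then $\Gamma$ is the descendant set of a vertex in a primitive digraph $D$ with $\kappa$ vertices and in-valency $\kappa$, such that $h|_\Gamma$ extends to an automorphism of $D$ for every $h\in H_0$.
\end{theorem}

As in \cite{Evans,AE}, we use free amalgamation. The idea of proving primitivity by intersecting a set repeatedly with its translates comes from \cite[Proposition 3.8]{AE}. There it depends on the tree-like structure of $\Gamma$; here we keep track of embeddings of $\Lambda$, and need only H2.

A small set cannot contain $\gamma$. So H2 with $f=1$ gives
\begin{equation}\label{unit}
g\in M\text{ and }\gamma\in g\Lambda\quad\Longrightarrow\quad g\in H.
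\end{equation}

\begin{lemma}
It suffices to prove Theorem \ref{build} when $M$ is countable.
\end{lemma}

\begin{proof}
Choose a countable submonoid $M_0\supseteq H_0$ with $\Gamma^1\subseteq M_0\gamma$, such that $M_0\cap H$ is a group and $M_0$ contains witnesses to H2 for all $f,g\in M_0$. (A witness is an element $u$ with $f=gu$, or a finite set of units which establishes smallness.) Let $\Lambda_0=M_0\gamma$. The out-vertices of $f\gamma$ form the set $f\Gamma^1$, so $\Lambda_0\leq\Lambda$. The restrictions to $\Lambda_0$ of the members of $M_0$ satisfy H2 by construction, and H1 by \eqref{unit}.
\end{proof}

So assume that $M$, and hence $\Lambda$, is countable.

\begin{definition}
An \emph{$M$-digraph} is a digraph $X$ with a set of $\leq$-embeddings $\Lambda\to X$, called \emph{charts}, such that:
\begin{enumerate}
\item[(i)] the images of the charts cover $X$;
\item[(ii)] if $\varphi$ is a chart and $f\in M$, then $\varphi f$ is a chart;
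\item[(iii)] for all charts $\varphi,\psi$, either $\varphi\in\psi M$ or $\varphi^{-1}(\psi\Lambda)$ is small.
\end{enumerate}
Isomorphisms of $M$-digraphs are required to induce bijections between the sets of charts. A subset $A\subseteq X$ is \emph{closed} if, for every chart $\varphi$, the set $\varphi^{-1}A$ is either $\Lambda$ or small.
\end{definition}

For example, $\Lambda$ is an $M$-digraph with $M$ as its set of charts. In any $M$-digraph, each vertex $x$ is $\varphi\gamma$ for some chart $\varphi$, which we call a chart \emph{at} $x$. By (iii) and \eqref{unit}, two charts are at the same vertex if and only if they differ by a unit, and this happens if and only if they have the same image. We write $\Lambda(x)$ for the image of a chart at $x$.

A closed set $A$ contains $\Lambda(x)$ for each $x\in A$, and we regard it as an $M$-digraph with the charts whose images it contains. The empty set and the sets $\varphi\Lambda$ are closed, and the charts of $\varphi\Lambda$ are the members of $\varphi M$. As subsets of small sets are small, a closed subset of a closed set is closed.

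\begin{lemma}\label{amalgam}
Let $X_1,X_2$ be $M$-digraphs whose intersection $A$ is closed in both and inherits the same charts from both. Then $X_1\cup X_2$, with the edges and charts of $X_1$ and $X_2$, is an $M$-digraph. In it, $X_1$ and $X_2$ are closed and inherit their original charts.
\end{lemma}

\begin{proof}
Since $A\leq X_1,X_2$, no vertex acquires a new out-vertex, so the charts remain $\leq$-embeddings. Let $\varphi$ be a chart of $X_1$. Either it is a chart of $A$, and so of $X_2$, or $\varphi^{-1}X_2=\varphi^{-1}A$ is small. This and the symmetric statement give (iii) and the remaining assertions.
\end{proof}

\begin{lemma}\label{extend}
Let $X$ be an $M$-digraph and let $p_i:A_i\to B_i$ $(i\in I)$ be isomorphisms between closed subsets of $X$. Then $X$ is a closed subset of an $M$-digraph $X'$ with $|X'|\leq|X|+|I|+\aleph_0$, in which each $p_i$ extends to an automorphism $g_i$ such that
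\[
X\cap g_iX=B_i,\qquad X\cup g_iX\text{ is closed},\qquad g_iX\cap g_jX\subseteq X\ \ (i\neq j).
\]
\end{lemma}

\begin{proof}
Let $F$ be the free group on symbols $g_i$. Form $X'$ from $F\times X$ by identifying $(wg_i,a)$ with $(w,p_ia)$ for all $w\in F$, $i\in I$ and $a\in A_i$. Give it the edges and charts of all the copies $\{w\}\times X$, and identify $X$ with $\{1\}\times X$.

The copies are indexed by the vertices of the Cayley tree of $F$, and the identifications by its edges. So two points are identified only by way of the path between their copies, and this gives the statements about intersections. The union of the copies over a finite subtree is obtained by applying Lemma \ref{amalgam} once for each edge. It is therefore an $M$-digraph, and is closed in the union over any larger finite subtree. Hence $X'$ is an $M$-digraph in which all these unions are closed. Finally, $F$ acts on $X'$ by left multiplication, and $g_i$ extends $p_i$.
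\end{proof}

We now define a chain of $M$-digraphs, starting from $X_0=\Lambda$. To obtain $X_{n+1}$, apply Lemma \ref{extend} to $X_n$ and the family consisting of:
\begin{itemize}
\item the automorphisms $g_i$ of $X_n$ produced at the previous step, if $n>0$;
\item $\kappa$ copies of each isomorphism between closed subsets of $X_n$ which are unions of at most two sets $\Lambda(x)$, including the empty isomorphism.
\end{itemize}
An isomorphism of the second kind is determined by at most four charts. So, inductively, the family has size $\kappa$ and $X_{n+1}$ has at most $\kappa$ vertices and charts. Let $D=\bigcup_nX_n$, and let $G$ be its automorphism group as an $M$-digraph. Each $X_n$ is closed in $D$, and we have:
\begin{quote}
$(*)$ If $p:A\to B$ is an isomorphism between closed subsets of $X_n$, each a union of at most two sets $\Lambda(x)$, then $p$ extends to some $g\in G$ such that $X_n\cap gX_n=B$ and $X_n\cup gX_n$ is closed.
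\end{quote}
We call such a $g$ a \emph{free extension} of $p$ over $X_n$.

For charts $\varphi,\chi$, we can apply $(*)$ to $\chi\varphi^{-1}$. So $G$ is transitive on charts. In particular, it is transitive on vertices, and every element of $H$ extends to an element of $G$.

Let $\beta\in\Gamma^1$. By \eqref{unit}, $\gamma\notin\Lambda(\beta)$. The first step of the construction gives $\kappa$ extensions $g_i$ of the identity on $\Lambda(\beta)$. The vertices $g_i\gamma$ lie outside $X_0$, so by Lemma \ref{extend} they are distinct in-vertices of $\beta$. Thus $D$ has in-valency $\kappa$ and $\kappa$ vertices. The following completes the proof of Theorem \ref{build}.

\begin{proposition}
$G$ is primitive on $D$.
\end{proposition}

\begin{proof}
Let $\sim$ be a $G$-invariant equivalence relation other than equality. Call $Y\subseteq\Lambda$ \emph{good} if, for every $n$ and every chart $\chi$ of $X_n$, there is a chart $\chi'$ of $D$ with $\chi'\gamma\sim\chi\gamma$ such that, for all $y\in\Lambda$,
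\[
\chi'y\in X_n\quad\Longrightarrow\quad y\in Y\text{ and }\chi'y=\chi y.
\]

\medskip
\textit{Claim 1:} If $\varphi,\psi$ are charts with $\varphi\gamma\sim\psi\gamma$, then $Y=\varphi^{-1}(\psi\Lambda)$ is good.

Let $g$ be a free extension of the identity on $\psi\Lambda$ over some $X_j$ containing $\varphi\Lambda\cup\psi\Lambda$, and put $\varphi'=g\varphi$. Then $\varphi'\gamma\sim g\psi\gamma=\psi\gamma\sim\varphi\gamma$. If $\varphi'y\in\varphi\Lambda$, then $g\varphi y$ lies in $X_j\cap gX_j=\psi\Lambda$. As $g$ fixes this set pointwise, $y\in Y$ and $\varphi'y=\varphi y$.

Given $n$ and $\chi$, choose $N\geq n$ with $\varphi\Lambda\cup\varphi'\Lambda\subseteq X_N$. Let $g'$ be a free extension of $\chi\varphi^{-1}$ over $X_N$, and put $\chi'=g'\varphi'$. Then $\chi'\gamma\sim g'\varphi\gamma=\chi\gamma$. If $\chi'y\in X_n$, then $\chi'y\in X_N\cap g'X_N=g'\varphi\Lambda$, so $\varphi'y\in\varphi\Lambda$. Hence $y\in Y$ and $\chi'y=g'\varphi y=\chi y$.

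\medskip
\textit{Claim 2:} If $Y_1,Y_2$ are good, then so is $Y_1\cap Y_2$.

Given $n$ and $\chi$, use $Y_1$ to obtain $\chi'$, which is a chart of some $X_N$ with $N\geq n$. Then use $Y_2$, with $N$ and $\chi'$, to obtain $\chi''$. We have $\chi''\gamma\sim\chi\gamma$. If $\chi''y\in X_n$, then $y\in Y_2$ and $\chi'y=\chi''y\in X_n$. So $y\in Y_1$ and $\chi''y=\chi y$.

\medskip
\textit{Claim 3:} There are $a\sim c$ with $\Lambda(a)\cap\Lambda(c)=\emptyset$.

Take charts $\varphi,\psi$ at distinct equivalent vertices. Their images differ, so we may assume that $\varphi\notin\psi M$. Then $Y=\varphi^{-1}(\psi\Lambda)$ is small. For $h\in H$, Claim 1 applied to $\varphi h^{-1}$ and $\psi$ shows that $hY$ is good. By Claim 2 the empty set is good, and this gives the claim.

\medskip
Call a pair $(x,y)$ \emph{free} if $\Lambda(x)$ and $\Lambda(y)$ are disjoint and their union is closed. If $\varphi,\psi$ are charts at $x,y$, the charts of this union are the members of $\varphi M\cup\psi M$. So by $(*)$, all free pairs lie in one $G$-orbit.

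Suppose $g$ is a free extension over $X_n$, that $x\in X_n$ and $y\in gX_n$, and that $\Lambda(x)$ and $\Lambda(y)$ both avoid $X_n\cap gX_n$. Then $(x,y)$ is free. Indeed, the image of a chart of $X_n\cup gX_n$ lies in $X_n$ or in $gX_n$, so it meets at most one of the closed sets $\Lambda(x),\Lambda(y)$. Their union is therefore closed in $X_n\cup gX_n$, and hence in $D$.

Take $a,c\in X_n$ as in Claim 3, and let $g$ be a free extension over $X_n$ of the identity on $\Lambda(a)$. Then $(c,gc)$ is free and $c\sim a\sim gc$. So the two vertices of every free pair are equivalent. Finally, given any $x,y\in D$, take a free extension $g$ of the empty map over some $X_n$ containing them. Both $(x,g\gamma)$ and $(y,g\gamma)$ are free, so $x\sim y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmGen}]
Clearly (1) implies (2). Proposition \ref{hanf} shows that (2) implies (3), and Theorem \ref{build} that (3) implies (1).
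\end{proof}

\begin{proof}[Proof of Theorem \ref{thmDT}]
Let $D$ be as in (1). It has no directed cycles, so $\Gamma$ is infinite. The relation $\Gamma(x)=^*\Gamma(y)$ is an invariant equivalence relation on $D$, and by Corollary \ref{growth} it is not universal. So it is equality, which gives (2).

Let $D$ be as in (2). Then P0, P1, P3 hold by (a), and P2$'$ is immediate. Let $K$ be the group induced on $\Gamma$ by $\Aut(D)_\gamma$, which is transitive on every layer. Let $t$ be the restriction to $\Gamma$ of an automorphism sending $\gamma$ to one of its out-vertices. Any composite of $t$, $t^{-1}$ and elements of $K$ is a restriction of some $g\in\Aut(D)$. If its domain and range are cofinite in $\Gamma$, then $\Gamma(g\gamma)=^*\Gamma(\gamma)$. So $g\gamma=\gamma$ and $g$ induces an automorphism of $\Gamma$. This proves P4, and so (3).

Assume (3). Apply Theorem \ref{build} to the hull of Proposition \ref{DThull}, taking for $H_0$ a countable group of units which is transitive on every layer. The resulting digraph is primitive and distance transitive, and has any prescribed infinite in-valency.
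\end{proof}

\begin{proof}[Proof of Theorem \ref{thmHAT}]
Necessity follows from Theorem \ref{thmDT} and the definition of high arc transitivity. For sufficiency we pass to the set of descendants of a line, a digraph also used in \cite{Moller}. Fix an isomorphism $t:\Gamma\to\Gamma(\beta)$ with $\beta\in\Gamma^1$, and let $E$ be the direct limit of $\Gamma\xrightarrow{t}\Gamma\xrightarrow{t}\cdots$. So $E$ is the union of copies $\Gamma=\Gamma_0\leq\Gamma_1\leq\cdots$ of $\Gamma$, where the root $\gamma_n$ of $\Gamma_n$ is an out-vertex of $\gamma_{n+1}$. The map $t$ extends to an automorphism of $E$ sending each $\gamma_{n+1}$ to $\gamma_n$.

Take two $s$-arcs starting at $\gamma$, and extend both backwards to $\gamma_n$. By hypothesis, some $g_n\in\Aut(\Gamma_n)$ fixes $\gamma_0,\dots,\gamma_n$ and sends the first arc to the second. For $n\geq j$, the map $g_n$ permutes each of the finite layers of $\Gamma_j$. So a subsequence converges pointwise to an automorphism of $E$. Hence the group $K$ induced on $\Gamma$ by $\Aut(E)_\gamma$ is transitive on the $s$-arcs from $\gamma$, for every $s$.

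Any vertex of $E$ can be moved into some $\Gamma^s$ by a power of $t$, and then to $t^s\gamma$. So $E$ is vertex transitive, and therefore highly arc transitive. Every finite subset of $E$ lies in some $\Gamma_n$, so by P0 and P2$'$ the digraph $E$ is as in Theorem \ref{thmDT}(2). By the preceding proof, P4 holds with this $K$. Now apply Proposition \ref{DThull} and Theorem \ref{build}, with $H_0$ transitive on the $s$-arcs from $\gamma$ for every $s$.
\end{proof}

\section{Examples}\label{examples}

\subsection{The conditions P2 and P4}
Both of our examples come from one construction. Let $X$ be a finite set with a family of subsets, called \emph{faces}, a partial order $\leq$ on the faces, and a strictly increasing rank function with values $0,\dots,d$. Assume that:
\begin{itemize}
\item $X$ is the greatest face, and the faces of rank $0$ are the singletons;
\item $\{x\}\leq F$ if and only if $x\in F$;
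\item every chain extends to a \emph{flag}, that is, a chain with one face of each rank;
\item the automorphism group of each face $F$ is transitive on the faces of any given rank below $F$.
\end{itemize}
Here an isomorphism between faces is a bijection which induces an isomorphism between the ranked posets of faces below them. Taking $F=X$ shows that faces of equal rank are isomorphic. Note that $E\leq F$ implies $E\subseteq F$; in our examples the converse will fail.

A \emph{tree of level $n\geq0$} is a non-empty set $\tau$ of words over $X$, closed under initial segments, such that for each $u\in\tau$ the set $\tau(u)=\{x\in X:ux\in\tau\}$ is a face of rank
\[
\min\bigl(d,\max(0,|u|-n+1)\bigr).
\]
It contains just one word of length $n$, its \emph{stem}. Write $\sigma\preceq\tau$ if $\sigma\subseteq\tau$ and $\sigma(u)\leq\tau(u)$ for all $u\in\sigma$. Make the trees into a digraph, with an edge $(\tau,\sigma)$ when $\sigma\preceq\tau$ and the level of $\sigma$ is one more than that of $\tau$. Let $\Gamma_X$ be the descendant set of a tree of level $0$. It has finite out-valency and satisfies P0.

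Since chains extend to flags, we can build trees by choosing their faces in order of the length of $u$. This gives the first two of the following facts about a tree $\tau$ of level $n$. The third holds because $\tau(u)=X$ for $u\in\tau$ with $|u|\geq n+d$.
\begin{enumerate}
\item[\textbf{T1}] The descendants of $\tau$ are the trees $\sigma\preceq\tau$.
\item[\textbf{T2}] If $u\in\tau$, $|u|\geq n$ and $F\leq\tau(u)$ has rank $j$, then $\tau$ has a descendant $\sigma$ of level $|u|+1-j$ with $u\in\sigma$ and $\sigma(u)=F$. In particular, $u$ is the stem of a descendant of $\tau$.
\item[\textbf{T3}] A tree of level at least $n+d$ is a descendant of $\tau$ if and only if its stem lies in $\tau$.
\end{enumerate}

\begin{lemma}\label{trees}
$\Gamma_X$ satisfies P0, P1, P2$\,'$, P3. If $\Aut(X)$ is transitive on flags, then $\Aut(\Gamma_X)$ is transitive on the $s$-arcs from the root, for every $s$.
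\end{lemma}

\begin{proof}
A tree is determined by its sufficiently long words, so T3 gives P2$'$. If $\tau,\tau'$ have the same level, define a bijection $g:\tau\to\tau'$ recursively by
\begin{equation}\label{local}
g(ux)=g(u)\,g_u(x),
\end{equation}
where $g_u:\tau(u)\to\tau'(gu)$ is an arbitrary isomorphism of faces. By T1, $g$ induces an isomorphism $\Gamma(\tau)\to\Gamma(\tau')$. Deleting the stem of $\tau$ identifies $\Gamma(\tau)$ with the descendant set of a tree of level $0$, so P1 holds.

Now let $\tau=\tau'$ be the root, and let $\sigma,\sigma'$ be descendants of the same level. For $u\in\sigma$ we can choose $g_u$ to send $\sigma(u)$ to $\sigma'(gu)$, and then $g\sigma=\sigma'$. This is P3. The trees of an $s$-arc which contain $u$ give a chain of faces at $u$, so under flag transitivity the same argument applies to $s$-arcs.
\end{proof}

\begin{proposition}\label{exA}
There is a primitive, highly arc transitive digraph of finite out-valency and infinite in-valency whose descendant set does not satisfy P2.
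\end{proposition}

\begin{proof}
Let $X=\mathbb{F}_5\cup\{\infty\}$ and $d=3$. The faces of ranks $1$ and $2$ are all the subsets of sizes $2$ and $5$. The pairs below $\mathbb{F}_5$ are the sides $\{i,i+1\}$ of a pentagon. The stabilizer of $\infty$ in $\mathrm{PSL}_2(5)$ consists of the maps $x\mapsto\pm x+b$, so it is the symmetry group of this pentagon. We use the $2$-transitive group $\mathrm{PSL}_2(5)$ to transport the pentagon to the other $5$-sets. It is then transitive on flags, so Theorem \ref{thmHAT} applies to $\Gamma_X$.

Take $\tau\in\Gamma_X$ of level $n\geq3$ and $u\in\tau$ of length $n+1$. Let $\sigma$ be a tree with stem $u$ such that $\sigma(u)$ is a diagonal of the pentagon $\tau(u)$. Then $\sigma\subseteq\tau$. By T3, $\sigma\in\Gamma_X$ and $\Gamma(\sigma)\setminus\Gamma(\tau)$ is finite. But $\sigma\not\preceq\tau$, so P2 fails.
\end{proof}

For the second example we use a theorem of Hodkinson and Otto \cite{HO}. Call a subset of a relational structure a \emph{clique} if any two of its elements occur together in a tuple of some relation. The theorem states that \emph{every finite structure $Q$ in a finite relational language is an induced substructure of a finite structure $X$, such that each isomorphism between induced substructures of $Q$ extends to an automorphism of $X$, and each clique of $X$ is mapped into $Q$ by an automorphism of $X$.}

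\begin{proposition}\label{exB}
There is a rooted digraph of finite out-valency which satisfies P0, P1, P2$\,'$, P3 but not P4.
\end{proposition}

\begin{proof}
Let $Q=\{0,1\}^3$ be the vertex set of a cube, and give it three relations. The first is inequality. The second consists of the eight dihedral orderings of each of seven $4$-cycles: the six facets of the cube, and
\[
S=(000,\,100,\,010,\,001).
\]
The third consists of the images of one enumeration of $Q$ under the $48$ symmetries of the cube. Let $X$ be given by the theorem. Passing to the component containing $Q$, we may assume that the first relation is a connected graph on $X$.

Call the underlying sets of tuples in the three relations \emph{segments}, \emph{squares} and \emph{cubes}. They are the faces of ranks $1,2,3$, and $d=4$. Each can be moved into $Q$, so a square carries a unique $4$-cycle and a cube carries a unique cube structure. Below a square we put its points and its four sides, and below a cube its points, twelve sides and six facets. Any two points, segments or squares of $Q$ are isomorphic substructures, so $\Aut(X)$ is transitive on the faces of each rank. It follows that every chain extends to a flag. Also $X\neq Q$, because $S$ is a facet of some cube. So Lemma \ref{trees} applies.

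Suppose that $\Gamma_X$ satisfies P4. Then it is the descendant set of a vertex in a digraph $D$ as in Theorem \ref{thmDT}(2). Fix $\tau\in\Gamma_X$ of level $n\geq4$, and let $L=\Aut(D)_\tau$.

\medskip
\textit{Claim:} The action of $L$ on $\Gamma(\tau)$ is induced by an action on the words of $\tau$ which preserves lengths and initial segments.

Let $\ell\geq n$. We show that two vertices $\sigma,\sigma'\in\Gamma(\tau)$ of level $\ell$ have the same stem if and only if they are joined by an undirected path in $\Gamma(\tau)$ using only levels at least $\ell$. The first $\ell$ letters of the stem are constant along such a path. Conversely, suppose both have stem $u$. As the segments below $\tau(u)$ form a connected graph, T2 allows us to assume that $\sigma(u)$ and $\sigma'(u)$ share a point $x$. Form $\sigma''\preceq\tau$ from $\sigma'$ by replacing its words beginning with $ux$ by those of $\sigma$. Then $\sigma''$ shares arbitrarily long words with each of $\sigma$ and $\sigma'$. By T3 it has a common descendant with each, which gives the path.

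Thus $L$ permutes the stems, preserving lengths and initial segments. By T2, a tree is the set of initial segments of the stems of its descendants, and the claim follows.

\medskip
For $g\in L$, define maps $g_u$ by \eqref{local}. By T2, $g_u$ sends the faces below $\tau(u)$ to faces of the same rank below $\tau(gu)$. Fix $u\in\tau$ of length $n+2$, and identify the cube $\tau(u)$ with $Q$ by an automorphism of $X$. Then $P=\{g_u:g\in L,\ gu=u\}$ is a group of symmetries of the cube. As $L$ is transitive on the descendants of $\tau$ of level $n+2$, and on those of level $n+3$, the group $P$ is transitive on the twelve sides and on the eight points. So it contains a rotation of order $3$, and hence one fixing $000$. We therefore have $g\in L$ fixing $u$ such that $g_u$ preserves the set $S$, but not its set of sides.

Choose a tree $\sigma$ of level $n+1$ containing $u$, with $\sigma(u)=S$ and $\sigma(v)\leq\tau(v)$ for all other $v\in\sigma$. So $\sigma\subseteq\tau$. The image of this set of words under $g$ is again a tree $\sigma'$ of level $n+1$, with $\sigma'(u)=S$. By T3, both trees lie in $\Gamma_X$, their descendants of large level lie in $\Gamma(\tau)$, and $g\Gamma(\sigma)=^*\Gamma(\sigma')$. By the choice of $D$, the automorphism $g$ sends the vertex $\sigma$ to the vertex $\sigma'$.

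For a side $E$ of $S$, take an out-vertex $\rho$ of $\sigma$ with $\rho(u)=E$. Then $g\rho$ is an out-vertex of $\sigma'$. By T3 again, its words are the images of the words of $\rho$. So $g_uE=(g\rho)(u)$ is a side of $S$. This contradicts the choice of $g$.
\end{proof}

\subsection{Counting isomorphism types}
In the remaining examples we can take $\Lambda=\Gamma$. The relevant property is:
\begin{enumerate}
\item[\textbf{P2$^*$}] If $x\notin\Gamma(y)$, then finitely many $\Aut(\Gamma(x))$-translates of $\Gamma(x)\cap\Gamma(y)$ have empty intersection.
\end{enumerate}

\begin{lemma}\label{self}
If $\Gamma$ has no directed cycles and satisfies P1 and P2$^*$, then it has a hull with $\Lambda=\Gamma$ and $H=\Aut(\Gamma)$.
\end{lemma}

\begin{proof}
Let $M$ consist of all $\leq$-embeddings $\Gamma\to\Gamma$. The root is the only vertex with no in-vertex, so P1 gives H1. If $f\gamma\in g\Gamma$, then $g^{-1}f\in M$. Otherwise $f^{-1}(g\Gamma)$ is small by P2$^*$.
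\end{proof}

By Lemma \ref{fg}, P0, P1, P2, P3 together imply P2$^*$. So \cite[Theorem 1.2]{AE} is a special case of Lemma \ref{self} and Theorem \ref{build}.

Fix $m\geq3$ and $T\subseteq\{4,8,12,\dots\}$. We work with words over the alphabet $\mathbb{Z}/m\mathbb{Z}$, writing $2^n$ for a string of $n$ twos. Put $r_n=1\,2^n\,0$, and let $\equiv$ be the monoid congruence generated by
\[
a\,0\,r_n\equiv(a+1)\,1\,r_n\qquad(a\in\mathbb{Z}/m\mathbb{Z},\ n\in T).
\]
Let $\Gamma_T$ be the digraph on the $\equiv$-classes with an edge from the class of $u$ to that of $ua$, for every word $u$ and letter $a$. Write $\gen{y}$ for the set of words equivalent to a word beginning with $y$, and put $J=\bigcup_{n\in T}\gen{r_n}$. So $a0w\equiv(a+1)1w$ for all $w\in J$. The next lemma is proved by the method which Garside \cite{Garside} used for braid monoids.

\begin{lemma}\label{cancel}
If $a,b$ are letters and $au\equiv bv$, then one of the following holds:
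\begin{enumerate}
\item[(i)] $b=a$ and $u\equiv v$;
\item[(ii)] $b=a+1$, and $u\equiv0w$, $v\equiv1w$ for some $w\in J$;
\item[(iii)] $b=a-1$, and $u\equiv1w$, $v\equiv0w$ for some $w\in J$.
\end{enumerate}
Moreover, $0w\notin\gen{1}$ for all $w\in J$.
\end{lemma}

\begin{proof}
The three cases are exclusive, as $m\geq3$. Assume the first assertion for words of length less than $\ell$. Then the second holds when $|0w|<\ell$. For if $0w$ is a shortest counterexample, (ii) gives $w\equiv0w'$ with $w'\in J$. Since $w\in J\subseteq\gen{1}$, the word $0w'$ is a shorter one.

Now (i)--(iii) define a reflexive, symmetric relation on words of length $\ell$, which includes every single application of a defining relation. It suffices to show that it is transitive. Composing with a step of type (i) does not change the type. Two successive steps of type (ii), or two of type (iii), would give $0w\equiv1w'$ with $w\in J$ and $|0w|<\ell$, which we have excluded. Two steps of opposite types, with witnesses $w$ and $w'$, give $cw\equiv cw'$ for some $c\in\{0,1\}$. By induction $w\equiv w'$, so the composite has type (i).
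\end{proof}

Thus we may cancel on the left. So $\Gamma_T$ has out-valency $m$ and satisfies P1, and it satisfies P0 because $\equiv$ preserves length. Adding a constant $c$ to the first letter of every non-empty word preserves $\equiv$, and defines an automorphism $h_c$ of $\Gamma_T$. These automorphisms act transitively on $\Gamma_T^1$.

\begin{lemma}\label{runs}
\begin{enumerate}
\item A word in $\gen{r_n}$, where $n\in T$, begins with $1$ followed by a maximal run of $j$ twos, where $|j-n|\leq1$.
\item No word in $J$ begins with $1\,2^j\,1\,2$.
\item If $zcw\in J$ for every letter $c$, then these $m$ words lie in a single $\gen{r_n}$ with $n\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a word \emph{stable} if all words equivalent to it have the same first letter. By Lemma \ref{cancel}, $au$ is stable unless $u\equiv0w$ or $u\equiv1w$ for some $w\in J$.

We first show that every word $a2v$ is stable. Let $w\in J$. If $1w\equiv2v$, then (ii) gives $w\equiv0w'$ with $w'\in J$, contrary to the last part of Lemma \ref{cancel}. If $0w\equiv2v$, then $m=3$ and (iii) gives $w\equiv1w'$ with $w'\in J$. As $w\in\gen{122}$, cancellation gives $w'\equiv22v'$ for some $v'$. But $w'\in\gen{1}$, so (ii) gives $2v'\equiv1w''$ with $w''\in J$, which we have just excluded.

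(1) By stability and cancellation, any word equivalent to $12^jv$, with $j\geq1$, begins with $12^{j-1}$. Apply this in both directions.

(2) Here $j\geq3$ by (1). The word $212v$ is stable. Otherwise, as $12v$ is stable, we would have $12v\equiv1w$ with $w\in J$, and so $2v\in J$, contrary to (1). Cancelling one letter at a time, we see that every word equivalent to $12^j12v$ begins with $12^j1$. So none of them begins with $r_n$.

(3) Let $zcw\in\gen{r_{n(c)}}$, and let $j(c)$ be the length of its run as in (1). The word $z$ begins with $1$. If it is not of the form $12^j$, then $j(c)$ is independent of $c$. If $z=12^j$, then (2) with $c=1$ shows that $w$ does not begin with $2$, so $j(c)\in\{j,j+1\}$. In both cases the numbers $n(c)$ differ by at most $3$, so they are equal.
\end{proof}

\begin{lemma}\label{star}
$\Gamma_T$ satisfies P2$^*$.
\end{lemma}

\begin{proof}
We show by induction on $|x|$ that, for all words $y$ and $w$,
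\[
xcw\in\gen{y}\text{ for every letter }c\quad\Longrightarrow\quad x\in\gen{y}.
\]
We may assume that $y=by'$ with $b$ a letter. If $x$ is empty, then taking $c=b-1$ and $c=b+1$ gives $w\equiv0w'$ with $w'\in J$, and $w\in\gen{1}$. This contradicts Lemma \ref{cancel}. So let $x=ax'$. If $a=b$, cancel this letter and use induction.

Suppose $b=a+1$. For every $c$ we have $x'cw\equiv0w_c$ with $w_c\in J$. By induction $x'\equiv0z$ for some $z$, and then $zcw\in J$ for every $c$. By Lemma \ref{runs}(3) and induction, $z\in J$. So $x\equiv a0z\equiv b1z$, and we are reduced to the case $a=b$. The remaining case $b=a-1$ is the same, with the displayed letters $0$ and $1$ interchanged.

Now suppose $x\notin\gen{y}$. Left multiplication by $x$ identifies $\Gamma_T$ with $\Gamma(x)$, and $\Gamma(x)\cap\Gamma(y)$ corresponds to the set $Y$ of classes of words $v$ with $xv\in\gen{y}$. This omits the root, so the implication just proved gives $\bigcap_ch_cY=\emptyset$.
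\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCount}]
Part (1) is Corollary \ref{growth}.

(2) The sizes of the layers of $\Gamma_T$ determine $T$. For let $n$ be the least element of the symmetric difference of $T$ and $T'$, say $n\in T$. On words of length $n+4$, the congruence for $T'$ refines that for $T$. The words $00r_n$ and $11r_n$ are equivalent for $T$. They are not equivalent for $T'$, by Lemmas \ref{cancel} and \ref{runs}(1). Hence $|\Gamma_T^{n+4}|<|\Gamma_{T'}^{n+4}|$.

Let $\Gamma_{T,s}$ have as vertices the tuples $(x_1,\dots,x_s)$ of vertices of $\Gamma_T$ with
\[
|x_1|\geq\dots\geq|x_s|\geq|x_1|-1.
\]
An edge replaces the first coordinate of least length by one of its out-vertices. This digraph has out-valency $m$ and satisfies P0. The descendants of $x$ are the vertices $y$ with $y_i\in\Gamma(x_i)$ for all $i$. Cancelling the $x_i$ and permuting the coordinates cyclically gives P1. If $x\notin\Gamma(y)$, then $x_i\notin\Gamma(y_i)$ for some $i$. Letting $\Aut(\Gamma(x_i))$ act on that coordinate, we obtain P2$^*$ from Lemma \ref{star}.

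An $s$-arc from the root is a choice of one letter in each coordinate, so the maps $(h_{c_1},\dots,h_{c_s})$ are transitive on these arcs. By Lemma \ref{self} and Theorem \ref{build}, $\Gamma_{T,s}$ is the descendant set of a countable, primitive, $s$-arc transitive digraph of infinite in-valency. Its layer $ns$ has size $|\Gamma_T^n|^s$, so distinct sets $T$ give non-isomorphic descendant sets. As descendant sets are countable, the number of isomorphism types is exactly $2^{\aleph_0}$.

(3) Let $\Delta$ be the given digraph. Start with two copies of $\Delta$ which share only their root. At each vertex lying in just one copy, attach a new copy of $\Delta$ by its root, and repeat this step infinitely often. The resulting digraph $\Gamma$ contains $\Delta$, has out-valency $2m$, and has no directed cycles. It consists of two branches which meet only in the root and are interchanged by an automorphism.

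A vertex $x$ other than the root is the root of one copy of $\Delta$ and a non-root vertex of another. By P1 for $\Delta$, its descendants in the latter also form a copy of $\Delta$. The digraph $\Gamma(x)$ is built from these two copies by the same process, so P1 holds.

Suppose $x\notin\Gamma(y)$. If $y\in\Gamma(x)$, then $\Gamma(y)$ lies in one branch of $\Gamma(x)$. If not, then $\Gamma(y)$ avoids the branch attached at $x$, which can be entered only through $x$. In both cases $\Gamma(x)\cap\Gamma(y)$ is disjoint from its image under an interchange of the branches. So P2$^*$ holds, and Lemma \ref{self} and Theorem \ref{build} complete the proof.
\end{proof}

For example, let $\Delta$ have vertex set $\N^2$, with edges from $(i,j)$ to $(i,j+1)$ and to $(i+1,0)$. Part (3) then gives a primitive digraph of out-valency $4$ whose descendant set fails P0 and itself contains vertices of infinite in-valency.

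\end{document}
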